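\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dom}{\operatorname{dom}}

\title[Three-dimensional MEMS on arbitrary domains]{Well-posedness of a three-dimensional free boundary MEMS model on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic free boundary problem for a clamped elastic plate attracted electrostatically by a rigid ground plate. Its well-posedness is known for smooth convex plates and initial deflections in $H^s$ with $s>7/3$. We allow the plate to be any bounded open subset of $\R^2$ and characterize the initial deflections in $L_2$ from which a solution starts. They include all continuous deflections that vanish on the boundary and lie above the ground plate. Solutions are unique and can only break down by touchdown. We also determine when they remain separated from the ground plate for all times at small voltages. The main tool is a semiconcavity estimate for the electrostatic energy whose constant does not depend on the regularity of the deflection. Finally, we prove well-posedness of the second-order problem without bending on Lipschitz domains.
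\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}
%%%%%%%%%%%%%%%%%%%%%%%

In its simplest idealization, an electrostatic microelectromechanical system (MEMS) is a capacitor with one flexible electrode. A rigid ground plate of shape $D\subset\R^2$ lies at height $z=-1$, and an elastic plate of the same shape is clamped at height $z=0$. When a voltage is applied and inertia is neglected, the deflection $u=u(t,x)$ of the elastic plate obeys
\begin{align}
\partial_t u+\beta\Delta^2u-\big(\tau+a\|\nabla u\|_2^2\big)\Delta u&=-\lambda g(u)\,, && x\in D\,,\ t>0\,,\label{u}\\
u=\beta\partial_\nu u&=0\,, && x\in\partial D\,,\ t>0\,,\label{bcu}\\
u(0,x)&=u^0(x)\,, && x\in D\,.\label{ic}
\end{align}
The coefficients $\beta,\tau,a\ge0$ measure bending, stretching, and self-stretching, and $\lambda>0$ is proportional to the square of the voltage. A deflection $v$ determines the gap
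$$
\Omega(v):=\{(x,z)\,:\,x\in D\,,\ -1<z<v(x)\}
$$
and the electrostatic potential $\psi_v$, which solves
\begin{equation}\label{psi}
\ve^2\Delta_x\psi_v+\partial_z^2\psi_v=0\ \text{ in }\Omega(v)\,,\qquad \psi_v=\frac{1+z}{1+v(x)}\ \text{ on }\partial\Omega(v)\,,
\end{equation}
where $\ve>0$ is the aspect ratio. The electrostatic force is
\begin{equation}\label{g}
g(v)(x)=\big(\ve^2|\nabla_x\psi_v|^2+|\partial_z\psi_v|^2\big)(x,v(x))\,.
\end{equation}
The model loses its meaning when $u$ reaches $-1$, an event called touchdown. See \cite{LW17} for its derivation and a survey.

With one horizontal variable, well-posedness was established in \cite{ELW14} for $\beta=0$ and in \cite{LW14} for $\beta>0$. The three-dimensional problem was first treated by Lauren\c{c}ot and Walker \cite[Theorem~1.1]{LW16}. They assume that $\beta>0$, that $D$ is smooth and convex, and that $u^0\in H^s(D)$ with $s>7/3$. In the same setting they later proved that a solution which keeps away from the ground plate on bounded time intervals is global \cite{LW20}. Nik \cite{Nik} obtained analogous results for smooth convex hinged plates. These three works define \eqref{g} through the $H^2$-regularity of $\psi_v$, and this is the origin of their assumptions on $D$ and $u^0$. The same approach does not cover $\beta=0$, as explained in \cite[Remark~3.1]{LW16}.

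Here we do not use second derivatives of $\psi_v$ to define the force. Unless more is stated, we only assume that
\begin{equation}\label{D}
D\text{ is a non-empty bounded open subset of }\R^2\,.
\end{equation}
Let $C_0(D)$ be the space of continuous functions on $\bar D$ that vanish on $\partial D$. It contains $H_0^2(D)$. For $v\in H_0^1(D)\cap C_0(D)$ with $v>-1$, let $\psi_v$ be the variational solution to \eqref{psi}. The electrostatic, mechanical, and total energies are
\begin{gather*}
\E_e(v):=\int_{\Omega(v)}\big(\ve^2|\nabla_x\psi_v|^2+|\partial_z\psi_v|^2\big)\,,\\
\E_m(v):=\frac\beta2\|\Delta v\|_2^2+\frac\tau2\|\nabla v\|_2^2+\frac a4\|\nabla v\|_2^4\,,\qquad \E:=\E_m-\lambda\E_e\,.
\end{gather*}
We define $g(v)$ as the distribution
\begin{equation}\label{gweak}
\langle g(v),w\rangle:=-\frac{\rd}{\rd s}\E_e(v+sw)\Big|_{s=0}\,,\qquad w\in C_c^\infty(D)\,.
\end{equation}
We show in Section~\ref{Sec2} that this derivative exists, that $g(v)\in H^{-2}(D)$ for $v\in H_0^2(D)$, and that \eqref{gweak} agrees with \eqref{g} for $v\in C^{1,\alpha}_{loc}(D)$.

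Let $\beta>0$. By a \emph{solution} on $[0,T)$ we mean a function
$$
u\in C([0,T),L_2(D))\cap L_{2,loc}((0,T),H_0^2(D))\cap H^1_{loc}((0,T),H^{-2}(D))
$$
which satisfies \eqref{ic}, satisfies \eqref{u} in $H^{-2}(D)$ for a.e.\ $t$, and is separated from the ground plate:
$$
\operatorname*{ess\,inf}_{(0,T')\times D}u>-1\quad\text{ for each }T'<T\,.
$$
The solutions of \cite{LW16} are of this kind. The \emph{free motion} $U$ starting from $u^0\in L_2(D)$ is the solution to \eqref{u}--\eqref{ic} with $\lambda=0$ and no lower bound imposed. It is the $L_2$-gradient flow of the convex functional $\E_m$, so it is global and continuous on $(0,\infty)\times\bar D$. For $a=0$ it solves a linear equation.

\begin{thm}[{\bf Well-Posedness for Plates}]\label{A}
Assume \eqref{D}. Let $\beta,\ve,\lambda>0$, $\tau,a\ge0$, and $u^0\in L_2(D)$, with free motion $U$.
\begin{itemize}
\item[(i)] A solution exists on some time interval if and only if
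\begin{equation}\label{adm}
\liminf_{t\to0}\ \min_{\bar D}U(t)>-1\,.
\end{equation}
In that case there is a unique maximal solution $u$, defined on $[0,T_m)$. It satisfies $\|u(t)-U(t)\|_\infty=O(t^{1/12})$ as $t\to0$ and
\begin{equation}\label{reg}
u\in C^1\big((0,T_m),L_2(D)\big)\cap C\big((0,T_m),H_0^2(D)\cap H^4_{loc}(D)\big)\,.
\end{equation}
The force is given pointwise by \eqref{g} for $t>0$, and
\begin{equation}\label{energy}
\E(u(t))+\int_s^t\|\partial_tu\|_2^2=\E(u(s))\,,\qquad 0<s<t<T_m\,.
\end{equation}
If $\partial D$ is smooth, then $u\in C((0,T_m),H^4(D))$ and $\psi_{u(t)}\in H^2(\Omega(u(t)))$ for $t\in(0,T_m)$, whether or not $D$ is convex.

\item[(ii)] If $T_m<\infty$, then $\min_{\bar D}u(t)\to-1$ as $t\to T_m$.

\item[(iii)] There are $\kappa,\lambda_*>0$ such that, for all $\lambda\in(0,\lambda_*)$, a global solution with $u\ge-1+\kappa$ exists, if and only if
\begin{equation}\label{admglob}
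\inf_{t>0}\ \min_{\bar D}U(t)>-1\,.
\end{equation}
In that case, for small $\lambda$, $u(t)$ converges exponentially fast in $H_0^2(D)$ to a stationary solution.

\item[(iv)] For each $\kappa\in(0,1)$ there is $C>0$, independent of $\lambda$ and of the initial values, such that any two solutions $u_1,u_2\ge-1+\kappa$ satisfy
$$
\|u_1(t)-u_2(t)\|_2\le e^{C\lambda^6t}\,\|u_1(0)-u_2(0)\|_2\,.
$$
In particular, $u$ inherits every Euclidean symmetry shared by $D$ and $u^0$.
\end{itemize}
\end{thm}

Since $\E_m$ decreases along $U$, condition \eqref{admglob} holds whenever $u^0$ is small in $H_0^2(D)$. It can fail for smooth non-negative $u^0$, see Remark~\ref{R1}. The next result makes \eqref{adm} explicit. Let $A$ be the self-adjoint operator $\beta\Delta^2$ in $L_2(D)$ with form domain $H_0^2(D)$.

\begin{thm}[{\bf Bounded Initial Values}]\label{B}
In the setting of Theorem~\ref{A}, let $u^0\in L_\infty(D)$. Then $\|U(t)-e^{-tA}u^0\|_\infty\to0$ as $t\to0$. Moreover:
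\begin{itemize}
\item[(i)] If $u^0\in C_0(D)$ and $u^0>-1$, then \eqref{adm} holds and $u\in C([0,T_m),C_0(D))$.
\item[(ii)] If $B$ is a disc with $\bar B\subset D$ and $M$ is large, then \eqref{adm} fails for $u^0=M\mathbf 1_B$. Hence no solution starts from this non-negative initial value, for any $\lambda$.
\end{itemize}
\end{thm}

We finally turn to $\beta=0$. Given $q>2$, a solution on $[0,T)$ is now a function
$$
u\in C\big([0,T),H_0^1(D)\cap C_0(D)\big)\cap H^1_{loc}\big([0,T),L_2(D)\big)
$$
with $u>-1$ and $g(u)\in L_{\infty,loc}([0,T),L_q(D))$, which satisfies \eqref{ic} and, in the sense of distributions, \eqref{u}.

\begin{thm}[{\bf Well-Posedness for Membranes}]\label{C}
Let $D$ be a bounded Lipschitz domain, $\beta=0$, $\tau,\ve,\lambda>0$, and $a\ge0$. There is $q_D>2$ such that the following holds for $q\in(2,q_D)$ and every $u^0\in H_0^1(D)$ with $\Delta u^0\in L_q(D)$ and $u^0>-1$.
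\begin{itemize}
\item[(i)] There is a unique maximal solution $u$, defined on $[0,T_m)$. For some $\alpha>0$ it belongs to $C([0,T_m),W^1_{2q}(D)\cap C^{1,\alpha}_{loc}(D))$, and the force is given pointwise by \eqref{g}.
\item[(ii)] If $T_m<\infty$, then $\inf_{[0,T_m)\times D}u=-1$ or $\sup_{t<T_m}\|g(u(t))\|_q=\infty$.
\item[(iii)] If $\lambda$ is small enough, depending on $u^0$, then $T_m=\infty$ and $\inf u>-1$.
\end{itemize}
\end{thm}

To our knowledge this is the first well-posedness result for the three-dimensional membrane problem. It is less complete than Theorem~\ref{A}: its hypotheses on $D$ and $u^0$ are not claimed to be optimal, and we do not exclude the second alternative in (ii).

The proof of Theorem~\ref{A} rests on the inequality
$$
\E_e(v+w)\le\E_e(v)-\langle g(v),w\rangle+C\|w\|_2^{1/3}\|\Delta w\|_2^{5/3}\,,
$$
in which $C$ depends on $v$ and $w$ only through the distance of the two plates $v$ and $v+w$ from the ground plate. The bending energy absorbs the last term, so that $\E$ is convex up to a multiple of $\|\cdot\|_2^2$.

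Several ingredients come from earlier work. The gradient flow structure was exploited in \cite{LW14,LW20}. Differentiating $\E_e$ by deforming $\Omega(v)$ is a standard device of shape optimization, applied to MEMS in \cite{LWshape}. That vertical derivatives of the potential behave better than horizontal ones already plays a role in \cite[Section~2]{LW16}. Our use of one-sided translations is in the spirit of Savar\'e \cite{Sa98}. We also use the exponential weights of Davies \cite{Da95} and a variant of Lieberman's regularized distance \cite{Li85}.

Section~\ref{Sec2} deals with the electrostatic problem for a fixed deflection, its main result being Proposition~\ref{P1}. Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in Sections~\ref{Sec3}, \ref{Sec4}, and~\ref{Sec5}, respectively.

%%%%%%%%%%%%%%%%%%%%%%%
\section{The Electrostatic Potential and Its Energy}\label{Sec2}
%%%%%%%%%%%%%%%%%%%%%%%

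Replacing $D$ by $D/\ve$ and $(\beta,\tau,a)$ by $(\beta\ve^{-4},\tau\ve^{-2},a\ve^{-2})$, we assume from now on that $\ve=1$. The operators $\nabla$ and $\Delta$ act on all spatial variables of the function to which they are applied. We write $\|\cdot\|_p$ for the norm of $L_p(D)$ and $\|\cdot\|_Z$ for that of $L_2(Z)$, where
$$
Z:=D\times(-1,\infty)\,.
$$
Extension by zero shows that $H_0^2(D)$ embeds compactly in $H_0^1(D)\cap C_0(D)$, and that $w\in H_0^2(D)$ satisfies $\|\nabla^2w\|_2=\|\Delta w\|_2$ and
\begin{equation}\label{interp}
\|w\|_2\le C\|\Delta w\|_2\,,\qquad \|\nabla w\|_2^2+\|w\|_\infty^2\le C\|w\|_2\|\Delta w\|_2\,.
\end{equation}
By truncation and mollification, $C_c^\infty(D)$ is dense in $H_0^1(D)\cap C_0(D)$. For $\kappa\in(0,1)$ we set
$$
S(\kappa):=\{v\in H_0^1(D)\cap C_0(D)\,:\,v\ge-1+\kappa\}\,,\qquad K(\kappa):=S(\kappa)\cap H_0^2(D)\,.
$$
We also use the abbreviations
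$$
N(w):=\|w\|_2^{1/6}\|\Delta w\|_2^{5/6}\,,\qquad R(v,\tilde v):=\E_e(\tilde v)-\E_e(v)+\langle g(v),\tilde v-v\rangle\,.
$$

\begin{prop}\label{P1}
Assume \eqref{D} and let $\kappa\in(0,1)$. There is $C=C(\kappa,D)$ such that, for $v,v+w\in K(\kappa)$ and $\phi\in H_0^2(D)$,
\begin{gather}
\E_e(v)\le C(1+\|\Delta v\|_2)\,,\qquad |\langle g(v),\phi\rangle|\le C(1+\|\Delta v\|_2)^{1/2}N(\phi)\,,\label{gbound}\\
-C\|\Delta w\|_2^2\le R(v,v+w)\le CN(w)^2\,,\label{semi}\\
\|g(v+w)-g(v)\|_{H^{-2}(D)}\le C\|\Delta w\|_2\,.\label{lip}
\end{gather}
\end{prop}

The proof is prepared by four lemmas. Functions on $\Omega(v)$ are extended by zero to $Z$. For $v\in S(\kappa)$ we work with $\theta_v:=1-\psi_v$. It minimizes $\|\nabla f\|_Z^2$ over
$$
\mathcal A(v):=\ell_v+H_0^1(\Omega(v))\,,\qquad \ell_v(x,z):=\frac{(v(x)-z)_+}{1+v(x)}\,,
$$
and $\E_e(v)=\|\nabla\theta_v\|_Z^2$. Note that $\ell_0=(-z)_+$.

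\begin{lem}\label{L1}
If $v\in C(\bar D)$ and $v>-1$, then
\begin{equation}\label{H01}
H_0^1(\Omega(v))=\{f\in H_0^1(Z)\,:\,f=0\text{ a.e.\ in }Z\setminus\Omega(v)\}\,.
\end{equation}
If $v\in S(\kappa)$, then
\begin{gather}
\mathcal A(v)=\{f\in\ell_0+H_0^1(Z)\,:\,f=0\text{ a.e.\ in }Z\setminus\Omega(v)\}\,,\label{Av}\\
\E_e(v)\le\kappa^{-1}\big(|D|+\|\nabla v_-\|_2^2\big)\,,\qquad v_-:=(-v)_+\,.\label{Eb}
\end{gather}
The map $v\mapsto\theta_v$ is continuous from $S(\kappa)\subset H_0^1(D)\cap C_0(D)$ to $H^1(Z)$.
\end{lem}

\begin{proof}
Let $f$ belong to the right-hand side of \eqref{H01}. The functions $f_s(x,z):=f(x,(1+s)(1+z)-1)$ converge to $f$ in $H_0^1(Z)$ as $s\downarrow0$. Each of them is supported at a positive distance from $\{z\ge v(x)\}$. Choose a smooth cut-off equal to one on the support of $f_s$ and to zero near $\{z\ge v(x)\}$. Multiplying approximations of $f_s$ from $C_c^\infty(Z)$ by it shows that $f_s\in H_0^1(\Omega(v))$. This proves \eqref{H01}.

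We have
$$
\nabla\ell_v=\mathbf 1_{\Omega(v)}\Big(\frac{(1+z)\nabla v}{(1+v)^2},\,-\frac1{1+v}\Big)\,,\qquad \|\nabla\ell_v\|_Z^2=\int_D\frac{1+|\nabla v|^2/3}{1+v}\,.
$$
By dominated convergence, $v\mapsto\ell_v$ is continuous into $H^1(Z)$. The inclusion $\ell_v-\ell_0\in H_0^1(Z)$ is clear for $v\in C_c^\infty(D)$, and it follows in general by density. This gives \eqref{Av}. In particular $\mathcal A(-v_-)\subset\mathcal A(v)$, and the competitor $\ell_{-v_-}$ yields \eqref{Eb}.

Let $v_n\to v$ in $S(\kappa)$. If $\phi\in C_c^\infty(\Omega(v))$, then $\ell_{v_n}+\phi\in\mathcal A(v_n)$ for large $n$. Hence $\limsup\E_e(v_n)\le\E_e(v)$. By \eqref{Av}, every weak limit point of $(\theta_{v_n})$ in $H^1(Z)$ lies in $\mathcal A(v)$. It therefore equals $\theta_v$, and the convergence is strong.
\end{proof}

\begin{lem}\label{L2}
There is $k=k(D)>0$ such that, for $v\in S(\kappa)$,
$$
0\le\theta_v\le\min\{1,2e^{-k(1+z)}\}\,,\qquad \partial_z\theta_v\le0\quad\text{ in }Z\,.
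$$
\end{lem}

\begin{proof}
Write $\theta=\theta_v$. Truncation gives $0\le\theta\le1$. Choose $k\in(0,1]$ with $k|x_1|\le\pi/3$ in $D$. The harmonic function $\Theta:=2e^{-k(1+z)}\cos(kx_1)$ satisfies $\Theta\ge\ell_0\ge0$ in $Z$. Thus $(\theta-\Theta)_+\in H_0^1(\Omega(v))$ by \eqref{H01}, and $\theta\le\Theta$ by the weak maximum principle.

For $0<h<\kappa$ put $\theta^h(x,z):=\theta(x,z+h)$. We can approximate $\theta$ in $H^1(Z)$ by functions $\theta_n=\min\{1,\ell_0+\phi_n\}$ with $\phi_n\in C_c^\infty(Z)$. The Lipschitz functions $(\theta_n^h-\theta_n)_+$ vanish on $\partial Z$ and for large $z$. Hence $(\theta^h-\theta)_+\in H_0^1(Z)$. This function vanishes outside $\Omega(v-h)$, so it belongs to $H_0^1(\Omega(v-h))$ by \eqref{H01}. Since $\theta^h-\theta$ is harmonic in $\Omega(v-h)$, we get $\theta^h\le\theta$.
\end{proof}

The next lemma is the heart of the matter. Its first inequality is Caccioppoli's. The second shows that the vertical derivative satisfies a better estimate, however rough $v$ and $D$ are.

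\begin{lem}\label{L3}
Let $\chi\in C^\infty([-1,\infty))$ vanish near $-1$ and be constant for large $z$. There is $C=C(\chi,D)$ such that, for $v\in S(\kappa)$ and $\eta\in C_c^\infty(D)$,
\begin{equation}\label{cacc}
\|\eta(x)\chi(z)\nabla\theta_v\|_Z\le C\|\nabla\eta\|_2\,.
\end{equation}
If $\chi$ is non-decreasing, then also
\begin{equation}\label{vert}
\|\eta(x)\chi(z)\partial_z\theta_v\|_Z\le C\|\eta\|_2^{1/3}\|\nabla\eta\|_2^{2/3}\,.
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=\theta_v$ and $\xi=\eta\chi$, so that $|\xi|\le C|\eta|$ and $|\nabla\xi|\le C(|\eta|+|\nabla\eta|)$. By \eqref{H01}, $\xi^2\theta\in H_0^1(\Omega(v))$. Testing $\Delta\theta=0$ with this function gives $\|\xi\nabla\theta\|_Z\le2\|\theta\nabla\xi\|_Z$. Lemma~\ref{L2} and Poincar\'e's inequality now yield \eqref{cacc}.

For $h>0$ let $f_h:=\theta-\theta^h$. By Lemma~\ref{L2}, $0\le f_h\le\theta\le1$, and for a.e.\ $x\in D$
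\begin{equation}\label{fh}
\int_{-1}^\infty f_h^2\,\rd z\le\int_{-1}^\infty f_h\,\rd z=\int_{-1}^{-1+h}\theta\,\rd z\le h\,.
\end{equation}
Again $\xi^2f_h\in H_0^1(\Omega(v))$, so that
$$
\int_Z\xi^2\nabla\theta\cdot\nabla f_h=-2\int_Z\xi f_h\,\nabla\xi\cdot\nabla\theta\,.
$$
As $\chi$ is non-negative and non-decreasing, a shift in $z$ shows that $\|\xi\nabla\theta^h\|_Z\le\|\xi\nabla\theta\|_Z$. We multiply the identity
$$
|\nabla f_h|^2=2\nabla\theta\cdot\nabla f_h+|\nabla\theta^h|^2-|\nabla\theta|^2
$$
by $\xi^2$ and integrate. Using \eqref{cacc} and \eqref{fh}, we find
$$
\|\xi\nabla f_h\|_Z^2\le4\|\xi\nabla\theta\|_Z\|f_h\nabla\xi\|_Z\le Ch^{1/2}\|\nabla\eta\|_2^2\,.
$$
Finally,
$$
\partial_z\theta=-\frac{f_h}{h}+\frac1h\int_0^h\partial_zf_s\,\rd s\,.
$$
Together with \eqref{fh} this gives $\|\xi\partial_z\theta\|_Z\le Ch^{-1/2}\|\eta\|_2+Ch^{1/4}\|\nabla\eta\|_2$ for all $h>0$. The choice $h=(\|\eta\|_2/\|\nabla\eta\|_2)^{4/3}$ proves \eqref{vert}.
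\end{proof}

We now vary the deflection.

\begin{lem}\label{L4}
Let $v\in S(\kappa)$, $\theta=\theta_v$, and $w\in C_c^\infty(D)$. Let $\chi\in C^\infty(Z)\cap W_\infty^1(Z)$ vanish for $z$ close to $-1$ and equal one on the graph of $v$. Put $\zeta:=w\chi$. Then the derivative \eqref{gweak} exists and
\begin{equation}\label{maxwell}
\langle g(v),w\rangle=\int_Z\big(2\partial_z\theta\,\nabla\zeta\cdot\nabla\theta-\partial_z\zeta\,|\nabla\theta|^2\big)\,.
\end{equation}
Moreover,
\begin{align}
R(v,v+w)&\le2\big\||\nabla\zeta|\,\partial_z\theta\big\|_Z^2&&\text{if }|\partial_z\zeta|\le1/2\,,\label{up}\\
R(v,v+w)&\ge-32\big\||\nabla\zeta|\,\nabla\theta\big\|_Z^2&&\text{if }|\nabla\zeta|\le1/8\,.\label{low}
\end{align}
If $v\in C^{1,\alpha}_{loc}(D)$ with $\alpha\in(0,1)$, then $g(v)$ is the function \eqref{g}. It equals $(1+|\nabla v|^2)|\partial_z\theta(\cdot,v)|^2$, and it is bounded in $C^\alpha_{loc}(D)$ when $v\in S(\kappa)$ is bounded in $C^{1,\alpha}_{loc}(D)$.
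\end{lem}

\begin{proof}
Let $|\partial_z\zeta|\le1/2$. Then $\mathcal T(x,z):=(x,z+\zeta(x,z))$ is a bi-Lipschitz diffeomorphism of $Z$. It is the identity near $\partial Z$ and maps $\Omega(v)$ onto $\Omega(v+w)$. By \eqref{Av}, $f\mapsto f\circ\mathcal T^{-1}$ is a bijection from $\mathcal A(v)$ to $\mathcal A(v+w)$. Since
$$
\nabla(f\circ\mathcal T^{-1})\circ\mathcal T=\nabla f-\frac{\partial_zf}{1+\partial_z\zeta}\,\nabla\zeta\,,
$$
a change of variables gives $\E_e(v+w)=\min_{\mathcal A(v)}Q$, where
$$
Q(f):=\int_Z\Big((1+\partial_z\zeta)|\nabla f|^2-2\partial_zf\,\nabla\zeta\cdot\nabla f+\frac{|\nabla\zeta|^2}{1+\partial_z\zeta}|\partial_zf|^2\Big)\,.
$$
Denote the right-hand side of \eqref{maxwell} by $I$. Then
$$
0\le Q(\theta)-\E_e(v)+I\le2\big\||\nabla\zeta|\,\partial_z\theta\big\|_Z^2\,.
$$
If $|\nabla\zeta|\le1/8$, then $Q(f)=\int_Z(\mathrm{id}+P)\nabla f\cdot\nabla f$ with a symmetric matrix $P$ satisfying $|P|\le4|\nabla\zeta|\le1/2$. For $\phi\in H_0^1(\Omega(v))$ we have $\int_Z\nabla\theta\cdot\nabla\phi=0$, and so
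$$
Q(\theta+\phi)\ge Q(\theta)+2\int_ZP\nabla\theta\cdot\nabla\phi+\frac12\|\nabla\phi\|_Z^2\ge Q(\theta)-2\|P\nabla\theta\|_Z^2\,.
$$
This proves \eqref{up} and \eqref{low} with $I$ in place of $\langle g(v),w\rangle$. Applying them to $sw$ and letting $s\to0$ gives \eqref{maxwell}.

If $v\in C^{1,\alpha}_{loc}(D)$, then $\theta$ is locally of class $C^{1,\alpha}$ up to the graph of $v$, with the corresponding estimate \cite[Corollary~8.36]{GT}. The field $2\partial_z\theta\,\nabla\theta-|\nabla\theta|^2e_3$ is divergence free in $\Omega(v)$. On the graph, $\nabla\theta$ is parallel to the outer normal $n$, so the normal component of this field is $|\nabla\theta|^2n_3$. The divergence theorem turns \eqref{maxwell} into $\int_Dw\,|\nabla\theta|^2(x,v(x))\,\rd x$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{P1}}]
For $v\in K(\kappa)$ we have
$$
\|\nabla v_-\|_2^2=\int_Dv_-\Delta v\le|D|^{1/2}\|\Delta v\|_2\,,
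$$
because $0\le v_-\le1$. Thus \eqref{Eb} gives the first bound in \eqref{gbound}.

Fix a smooth non-decreasing function $\chi=\chi(z)$ which vanishes near $-1$ and equals one on $[-1+\kappa,\infty)$. Let $w\in C_c^\infty(D)$ and $\zeta=w\chi$, so that $\nabla\zeta=(\chi\nabla w,\chi'w)$. We apply Lemma~\ref{L3} to the pairs $(\partial_iw,\chi)$ and $(w,\chi')$. With \eqref{interp} we obtain, for all $v\in K(\kappa)$,
\begin{equation}\label{two}
\begin{gathered}
\big\||\nabla\zeta|\,\nabla\theta_v\big\|_Z\le C\|\Delta w\|_2\,,\\
\big\||\nabla\zeta|\,\partial_z\theta_v\big\|_Z+\|\partial_z\zeta\,\nabla\theta_v\|_Z\le CN(w)\,.
\end{gathered}
\end{equation}
By \eqref{maxwell}, $|\langle g(v),w\rangle|\le C\E_e(v)^{1/2}N(w)$. Hence $g(v)$ extends to $H_0^2(D)$, and \eqref{gbound} follows.

Suppose also that $v+w\in K(\kappa)$, and let $e(s):=\E_e(v+sw)$ for $s\in[0,1]$. By Lemma~\ref{L4} and \eqref{two}, $e$ is differentiable and
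$$
-Ch^2\|\Delta w\|_2^2\le e(s+h)-e(s)-he'(s)\le Ch^2N(w)^2
$$
whenever $|h|\,|\nabla\zeta|\le1/8$ in $Z$. Add these inequalities for $(s,h)$ and $(s+h,-h)$. It follows that $e'$ is Lipschitz continuous with $-2C\|\Delta w\|_2^2\le e''\le2CN(w)^2$. This is \eqref{semi} for $w\in C_c^\infty(D)$. The general case follows by approximating $w$ in $H_0^2(D)$, using the constant for $\kappa/2$ and the continuity in Lemma~\ref{L1}.

Finally, let $v_1,v_2\in K(\kappa)$ and $\|\Delta\phi\|_2=\|\Delta(v_1-v_2)\|_2$. If this number is small in terms of $\kappa$, then $v_2+\phi\in K(\kappa/2)$. By \eqref{semi},
$$
\langle g(v_1)-g(v_2),\phi\rangle=R(v_1,v_2+\phi)-R(v_1,v_2)-R(v_2,v_2+\phi)\le C\|\Delta\phi\|_2^2\,.
$$
This proves \eqref{lip} for small $w$. Subdividing the segment from $v$ to $v+w$ proves it in general.
\end{proof}

We close this section with a pointwise bound on the vertical field. It is needed only for the last assertion of Theorem~\ref{A}~(i) and for Theorem~\ref{C}. It allows $\nabla v$ to be unbounded near $\partial D$.

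\begin{lem}\label{L5}
Let $D$ be a bounded Lipschitz domain, $\alpha\in(0,1)$, and $v\in S(\kappa)$. Assume that $v-b$ is harmonic in $D$ for some function $b$ with $\|b\|_{C^{1,\alpha}(\R^2)}\le L$. Then there is $H=H(\kappa,\alpha,L)$ such that
$$
|\partial_z\theta_v|\le H\ \text{ in }Z\,,\qquad 0\le g(v)\le H^2(1+|\nabla v|^2)\ \text{ in }D\,.
$$
\end{lem}

\begin{proof}
Let $\varrho$ be a radial mollifier and $B(x,r):=\int b(x-ry)\varrho(y)\,\rd y$ for $r\ge0$. Then
$$
B(\cdot,0)=b\,,\qquad|\nabla_xB|\le CL\,,\qquad|\partial_rB|\le CLr^\alpha\,,\qquad|\nabla^2_{x,r}B|\le CLr^{\alpha-1}\,.
$$
Choose $r_0\le\kappa/2$ such that $|\partial_rB|\le1/2$ for $r\le r_0$. The equation
\begin{equation}\label{r}
r-B(x,r)=(v-b)(x)-z
\end{equation}
defines a smooth function $r=r(x,z)\in(0,r_0)$ in a layer $\Sigma\subset\Omega(v)$ directly below the graph of $v$. In $\Sigma$ we have $r/2\le v-z\le3r/2$ and $|\partial_zr|\ge2/3$. Extended by $r_0$ to the rest of $\Omega(v)$, the function $r$ is continuous and belongs to $H^1(\Omega(v))$.

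The right-hand side of \eqref{r} is harmonic. Therefore
$$
(1-\partial_rB)\Delta r=\Delta_xB+2\nabla_x\partial_rB\cdot\nabla_xr+\partial_r^2B\,|\nabla r|^2\quad\text{ in }\Sigma\,,
$$
and so $|\Delta r|\le L_1r^{\alpha-1}|\nabla r|^2$ with $L_1=CL$. Put $F(r):=\int_0^r\exp(-L_1s^\alpha/\alpha)\,\rd s$. Then $F(r)$ is superharmonic in $\Sigma$. It is superharmonic in all of $\Omega(v)$, because it equals its maximum outside $\Sigma$. For $M=M(\kappa,\alpha,L)$ large we have $MF(r)\ge\ell_v$. The weak maximum principle then gives
$$
\theta_v\le MF(r)\le2M(v-z)\quad\text{ in }\Omega(v)\,.
$$
In the same way, $\theta_v\ge1-(1+z)/\kappa$.

Let $H:=\max\{2M,1/\kappa\}$ and $0<h<\kappa$. By these two bounds, $f_h=\theta_v-\theta_v^h$ is at most $Hh$ outside $\Omega(v-h)$ and on $\{z=-1\}$. Its trace on the lateral boundary of $Z$ is at most $h$. Hence $(f_h-Hh)_+\in H_0^1(\Omega(v-h))$, and $f_h\le Hh$ since $f_h$ is harmonic in $\Omega(v-h)$. Letting $h\to0$ and recalling Lemma~\ref{L2} gives the first claim. The second follows from Lemma~\ref{L4}, as $v\in C^{1,\alpha}_{loc}(D)$.
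\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{A}}\label{Sec3}
%%%%%%%%%%%%%%%%%%%%%%%

Put $m(v):=\tau+a\|\nabla v\|_2^2$. By Proposition~\ref{P1}, equation \eqref{u} reads $\partial_tu+\E'(u)=0$, where
$$
\E'(v)=Av-m(v)\Delta v+\lambda g(v)\in H^{-2}(D)\,.
$$
The stretching terms in $\E_m$ are convex. Thus \eqref{semi} and Young's inequality give, for $v,v+w\in K(\kappa)$,
\begin{equation}\label{convex}
\E(v+w)\ge\E(v)+\langle\E'(v),w\rangle+\frac\beta4\|\Delta w\|_2^2-\frac\omega2\|w\|_2^2\,,\qquad\omega:=C(\kappa)\lambda^6\,.
\end{equation}
Exchanging the roles of $v$ and $v+w$ and adding, we get
\begin{equation}\label{mono}
\langle\E'(v+w)-\E'(v),w\rangle\ge\frac\beta2\|\Delta w\|_2^2-\omega\|w\|_2^2\,.
\end{equation}
Hence the difference $w$ of two solutions bounded below by $-1+\kappa$ satisfies
\begin{equation}\label{stab}
\frac{\rd}{\rd t}\|w\|_2^2+\beta\|\Delta w\|_2^2\le2\omega\|w\|_2^2\,.
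\end{equation}
This proves uniqueness and part (iv). We also note that, by \eqref{gbound},
\begin{equation}\label{coerc}
\tfrac12\E_m(v)-C\le\E(v)\le\E_m(v)\,,\qquad v\in K(\kappa)\,,
\end{equation}
where $C$ depends on $\kappa$ and on an upper bound for $\lambda$.

We use the following classical result, see \cite[Chapter~III]{Br73} and \cite[Theorems~2.4.15 and~4.0.4]{AGS}. Let $\Phi$ be a proper lower semicontinuous functional on a Hilbert space such that $\Phi+\omega\|\cdot\|^2/2$ is convex. For each $v^0$ in the closure of $\{\Phi<\infty\}$ there is a unique continuous curve $v$ on $[0,\infty)$, locally Lipschitz continuous on $(0,\infty)$, with $v(0)=v^0$ and $-v'\in\partial\Phi(v)$ a.e. For each $t$, $v(t)$ depends continuously on $v^0$. Moreover, $\Phi(v(t))+\int_s^t\|v'\|^2=\Phi(v(s))<\infty$ for $0<s<t$, and also for $s=0$ if $\Phi(v^0)<\infty$. We call $v$ the flow of $\Phi$. The free motion is the flow of $\E_m$ in $L_2(D)$.

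Let $\Phi_\kappa:=\E$ on $K(\kappa)$ and $\Phi_\kappa:=\infty$ on the rest of $L_2(D)$. By \eqref{convex}, $\Phi_\kappa+\omega\|\cdot\|_2^2/2$ is convex. By \eqref{coerc}, the sublevel sets of $\Phi_\kappa$ are bounded in $H_0^2(D)$. Since $\E_e$ is weakly sequentially continuous on $K(\kappa)$ by Lemma~\ref{L1}, $\Phi_\kappa$ is lower semicontinuous.

A flow $v$ of $\Phi_\kappa$ is locally bounded in $H_0^2(D)$ for $t>0$. By \eqref{interp}, it is therefore continuous in $C_0(D)$ for $t>0$, and up to $t=0$ if $v^0\in K(\kappa)$. When $\min v(t)>-1+\kappa$, all small variations in $H_0^2(D)$ are admissible, so $\partial\Phi_\kappa(v(t))$ contains at most $\E'(v(t))$. Thus \emph{the flow of $\Phi_\kappa$ solves \eqref{u} as long as it stays strictly above $-1+\kappa$.}

\begin{lem}\label{L6}
\begin{itemize}
\item[(a)] If $u^0\in K(2\kappa)$ and $\|\Delta u^0\|_2\le\rho$, then a solution exists on an interval whose length depends on $u^0$ only through $\kappa$ and $\rho$.
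\item[(b)] Every solution on $[0,T)$ is locally Lipschitz continuous in $L_2(D)$ and locally bounded in $H_0^2(D)$ on $(0,T)$, and it satisfies \eqref{energy}.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the energy identity and \eqref{coerc}, the flow $v$ of $\Phi_\kappa$ starting from $u^0$ satisfies $\|\Delta v(t)\|_2\le C$ and $\|v(t)-u^0\|_2\le Ct^{1/2}$. By \eqref{interp}, $\|v(t)-u^0\|_\infty\le Ct^{1/4}$. This is less than $\kappa$ for small $t$.

(b) Let $u\ge-1+2\kappa$ on $(0,T')$. For a.e.\ $s\in(0,T')$ we have $u(s)\in K(2\kappa)$. By \eqref{stab}, the flow of $\Phi_\kappa$ starting from $u(s)$ agrees with $u(s+\cdot)$ until its minimum reaches $-1+\kappa$. By continuity this cannot happen before time $T'-s$.
\end{proof}

The next estimate says that the electrostatic force moves the plate only slightly in short time or at small voltage, even for rough initial values. We write $t_*:=\min\{t,1\}$.

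\begin{prop}\label{P2}
Let $\kappa\in(0,1)$ and $\rho>0$. There is $C=C(\kappa,\rho)$ with the following property. If $\lambda\le\rho$, $\|u^0\|_2\le\rho$, and $u$ is a solution on $[0,T)$ with $u\ge-1+\kappa$, then
$$
\|u(t)-U(t)\|_\infty\le C\lambda\,t_*^{1/12}\,,\qquad0<t<T\,.
$$
\end{prop}

\begin{proof}
Testing \eqref{u} with $u$ and using \eqref{gbound} gives
$$
\frac12\frac{\rd}{\rd t}\|u\|_2^2+2\E_m(u)\le C(1+\|\Delta u\|_2)^{3/2}\le\E_m(u)+C\,.
$$
Since $\E_m(u)\ge c\|u\|_2^2$, it follows that $\|u\|_2\le C$ and $\int_{t-t_*}^t\E_m(u)\le C$. As $\E(u)$ is non-increasing, \eqref{coerc} yields $\E_m(u(t))\le C/t_*$. The same argument applies to $U$. With \eqref{interp} and \eqref{gbound} we obtain
\begin{equation}\label{apriori}
\begin{gathered}
\|u\|_2+\|U\|_2\le C\,,\qquad\|\Delta u\|_2+\|\Delta U\|_2+m(u)\le Ct_*^{-1/2}\,,\\
|\langle g(u),\phi\rangle|\le Ct_*^{-1/4}N(\phi)\,.
\end{gathered}
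\end{equation}

Let $y:=u-U$. Since $v\mapsto-m(v)\Delta v$ is monotone,
\begin{align*}
\frac12\frac{\rd}{\rd t}\|y\|_2^2+\beta\|\Delta y\|_2^2&\le C\lambda t_*^{-1/4}\|y\|_2^{1/6}\|\Delta y\|_2^{5/6}\\
&\le\frac\beta2\|\Delta y\|_2^2+C\lambda^{12/7}t_*^{-3/7}\|y\|_2^{2/7}\,.
\end{align*}
Thus $Y:=\|y\|_2^{12/7}$ satisfies $Y'+cY\le C\lambda^{12/7}t_*^{-3/7}$ wherever it is positive. As $Y(0)=0$, we conclude that
\begin{equation}\label{yL2}
\|y(t)\|_2\le C\lambda t_*^{1/3}\,.
\end{equation}
Next,
$$
\partial_ty+Ay=F-\lambda g(u)\,,\qquad F:=m(u)\Delta y+\big(m(u)-m(U)\big)\Delta U\,,
$$
and $m(u)-m(U)=-a\int_Dy\,\Delta(u+U)$. By \eqref{apriori} and \eqref{yL2},
$$
\|F\|_{H^{-2}(D)}\le Ct_*^{-1/2}\|y\|_2\le C\lambda t_*^{-1/6}\,.
$$
The spectral theorem and \eqref{interp} give
$$
\|\Delta e^{-tA}\phi\|_2\le Ct^{-1/2}e^{-ct}\|\phi\|_2\,,\qquad\|e^{-tA}\phi\|_\infty\le Ct^{-1/4}e^{-ct}\|\phi\|_2\,.
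$$
By duality and the semigroup property, $\|e^{-tA}F\|_\infty\le Ct^{-3/4}e^{-ct}\|F\|_{H^{-2}(D)}$. Likewise, if $|\langle f,\phi\rangle|\le N(\phi)$ for all $\phi\in H_0^2(D)$, then
\begin{equation}\label{smooth}
\|e^{-tA}f\|_2\le Ct^{-5/12}e^{-ct}\,,\qquad\|e^{-tA}f\|_\infty\le Ct^{-2/3}e^{-ct}\,.
\end{equation}
Duhamel's formula now yields
$$
\|y(t)\|_\infty\le C\lambda\int_0^te^{-c(t-s)}\Big((t-s)^{-3/4}s_*^{-1/6}+(t-s)^{-2/3}s_*^{-1/4}\Big)\,\rd s\le C\lambda t_*^{1/12}\,.\qedhere
$$
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{A}}]
\emph{Existence.} If a solution exists, then Proposition~\ref{P2} gives $\|u(t)-U(t)\|_\infty=O(t^{1/12})$, and \eqref{adm} follows.

Conversely, assume that $U\ge-1+3\kappa$ on $(0,2t_0]$. For $n\ge1/t_0$ let $u_n$ be the flow of $\Phi_\kappa$ starting from $U(1/n)\in K(3\kappa)$. As long as $u_n>-1+\kappa$, it is a solution, and Proposition~\ref{P2} gives
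$$
\|u_n(t)-U(t+1/n)\|_\infty\le Ct^{1/12}
$$
with $C$ independent of $n$. Choose $t_1\in(0,t_0]$ with $Ct_1^{1/12}\le\kappa$. By continuity, $u_n\ge-1+2\kappa$ on $[0,t_1]$. As $n\to\infty$, $u_n(t)$ converges in $L_2(D)$ to $u(t)$, where $u$ is the flow of $\Phi_\kappa$ starting from $u^0$. Hence $u\ge-1+2\kappa$ on $(0,t_1]$, and $u$ is a solution there. By uniqueness, it extends to a unique maximal solution.

\medskip
\emph{Regularity.} All bounds in this step are local in $t\in(0,T_m)$. Apply \eqref{stab} to $u(\cdot+h)-u$ and use Lemma~\ref{L6}~(b). This shows that $\partial_tu$ is square integrable with values in $H_0^2(D)$, so $u$ is continuous in $H_0^2(D)$. By \eqref{lip}, $\E'$ is Lipschitz continuous on bounded subsets of $K(\kappa)$. Hence $\partial_tu=-\E'(u)$ is of class $H^1$ with values in $H^{-2}(D)$. These two properties of $\partial_tu$ imply that it is continuous in $L_2(D)$.

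By \eqref{gbound} and \eqref{smooth}, and since $7/16>5/12$,
$$
A^{-7/16}g(u)=\frac1{\Gamma(7/16)}\int_0^\infty s^{-9/16}e^{-sA}g(u)\,\rd s
$$
is bounded in $L_2(D)$. Since $Au=-\partial_tu+m(u)\Delta u-\lambda g(u)$, it follows that $u$ is bounded in $\dom(A^{9/16})$. For $\varphi\in C_c^\infty(D)$, multiplication by $\varphi$ maps $\dom(A)$ into $H^4(\R^2)$ by interior regularity. By interpolation it maps $\dom(A^{9/16})$ into $H^{9/4}(\R^2)\subset C^{1,1/4}(\R^2)$. By Lemma~\ref{L4}, $g(u)$ is thus given by \eqref{g} and is bounded in $C^{1/4}_{loc}(D)$. Being continuous in $H^{-2}(D)$, it is continuous on $(0,T_m)\times D$. Interior regularity for $\Delta^2$ completes the proof of \eqref{reg}.

If $\partial D$ is smooth, then $\dom(A)\subset H^4(D)$, and $u$ is bounded in $H^{9/4}(D)\subset C^{1,1/4}(\bar D)$. Lemma~\ref{L5}, with $b$ an extension of $u(t)$, shows that $g(u)$ is bounded in $L_\infty(D)$. Hence $g(u)$ is continuous in $L_2(D)$, and $u$ is continuous in $H^4(D)$. In particular $u(t)\in C^2(\bar D)$, so $\Omega(u(t))$ is a bounded Lipschitz domain satisfying a uniform exterior ball condition. In such a domain, every $f\in H_0^1$ with $\Delta f\in L_2$ belongs to $H^2$ \cite{Ad92}. Applying this to $\theta_{u(t)}-\ell_{u(t)}$ finishes the proof of (i).

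\medskip
\emph{Touchdown.} Suppose that $T_m<\infty$ and that $u(t_n)\in K(2\kappa)$ for some $\kappa>0$ and some sequence $t_n\to T_m$. By \eqref{energy} and \eqref{coerc}, $(u(t_n))$ is bounded in $H_0^2(D)$. By Lemma~\ref{L6}~(a), $u$ can be continued beyond $t_n$ for a time independent of $n$. This contradiction proves (ii).

\medskip
\emph{Small voltages.} If global solutions with $u\ge-1+\kappa$ exist for all small $\lambda$, then letting $\lambda\to0$ in Proposition~\ref{P2} gives $U\ge-1+\kappa$.

Conversely, let $U\ge-1+3\kappa$ for all $t>0$. By (i), a solution exists and exceeds $-1+\kappa$ for small times. If $\lambda$ is small, Proposition~\ref{P2} shows that $u\ge-1+2\kappa$ as long as $u\ge-1+\kappa$. Thus $u\ge-1+2\kappa$ on $(0,T_m)$, and $T_m=\infty$ by (ii).

For small $\lambda$, the right-hand side of \eqref{mono} is at least $\beta\|\Delta w\|_2^2/4$. Applying \eqref{stab} to time translates then gives $\|\partial_tu(t)\|_2\le Ce^{-ct}$ for $t\ge1$. By \eqref{mono} again, for $s\ge t\ge1$,
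$$
\|\Delta(u(s)-u(t))\|_2\le C\|\partial_tu(s)-\partial_tu(t)\|_2\le Ce^{-ct}\,.
$$
So $u(t)$ converges exponentially in $H_0^2(D)$ to some $u_\infty\in K(2\kappa)$, and $\E'(u_\infty)=0$. This proves (iii).
\end{proof}

\begin{rem}\label{R1}
Let $a=0$, and let $\phi\in C_c^\infty(D)$ be non-negative with $\phi=|x-x_0|^4$ near some $x_0\in D$. Its free motion satisfies $U(0,x_0)=0$ and $\partial_tU(0,x_0)=-64\beta$. Large multiples of $\phi$ therefore violate \eqref{admglob}. Consequently, a norm bound and a lower bound on $u^0$ do not by themselves keep $u$ away from $-1$ for small $\lambda$. Part~(iii) of Theorem~1.1 in the arXiv version of \cite{LW16} thus needs a further hypothesis, such as smallness of $u^0$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{B}}\label{Sec4}
%%%%%%%%%%%%%%%%%%%%%%%

We first show, by the method of \cite{Da95}, that
\begin{equation}\label{davies}
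\|e^{-tA}f\|_\infty+t^{1/2}\|e^{-tA}\Delta f\|_\infty\le C\|f\|_\infty\,,\qquad t>0\,,\quad f\in L_\infty(D)\,,
\end{equation}
with $C$ depending only on $\beta$. Since $D$ is arbitrary, scaling and translation reduce this to an estimate at $t=1$ and $x=0\in D$. For $p\in\{-1,1\}^2$, the operator $e^{p\cdot x}Ae^{-p\cdot x}$ is associated with the form
$$
\beta\int_D(\Delta v-2p\cdot\nabla v+2v)(\Delta w+2p\cdot\nabla w+2w)\,,\qquad v,w\in H_0^2(D)\,.
$$
This form is bounded and satisfies G\aa rding's inequality in the full $H^2$-norm, with constants depending only on $\beta$. At time one its semigroup therefore maps $H^{-2}(D)$ to $H_0^2(D)\subset C_0(D)$, with a bound independent of $D$. Hence
$$
|e^{-A}F(0)|\le C\|e^{p\cdot x}F\|_{H^{-2}(D)}\,,\qquad F\in H^{-2}(D)\,.
$$
Split $f$ into its restrictions $f_j$ to the four quadrants, and for each of them choose $p$ with $p\cdot x=-|x_1|-|x_2|$ on that quadrant. For $F=f_j$ and for $F=\Delta f_j$, the right-hand side is at most $C\|e^{p\cdot x}f_j\|_2\le C\|f\|_\infty$. This proves \eqref{davies}.

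Now let $u^0\in L_\infty(D)$. The function $\E_m(U)$ is non-increasing and integrable on $(0,1)$, so $t\E_m(U(t))\to0$ as $t\to0$. By \eqref{interp}, $\|U(t)\|_\infty\le Ct^{-1/4}$ for $t\le1$, and
$$
\delta(t):=\sup_{0<s\le t}s^{1/2}m(U(s))\longrightarrow0\quad\text{ as }t\to0\,.
$$
Duhamel's formula and \eqref{davies} give
\begin{equation}\label{Uinf}
\|U(t)-e^{-tA}u^0\|_\infty\le C\delta(t)\int_0^t(t-s)^{-1/2}s^{-1/2}\|U(s)\|_\infty\,\rd s\,.
\end{equation}
The integral operator in \eqref{Uinf} maps each of the functions $1$ and $t^{-1/4}$ to a constant multiple of itself. Iterating \eqref{Uinf} on a sufficiently short interval, we find
$$
\|U(t)\|_\infty\le C\|u^0\|_\infty+C2^{-n}t^{-1/4}
$$
for all $n$. So $U$ is bounded near $t=0$, and the right-hand side of \eqref{Uinf} tends to zero. This is the first assertion.

\medskip
For $u^0\in C_c^\infty(D)$, $e^{-tA}u^0$ converges to $u^0$ in $H_0^2(D)$, and thus uniformly. By \eqref{davies} and density, uniform convergence holds for all $u^0\in C_0(D)$. Together with Theorem~\ref{A}~(i), this proves (i).

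\medskip
For (ii) it suffices, by linearity of $e^{-tA}$, to show that
\begin{equation}\label{gibbs}
\liminf_{t\to0}\ \min_{\bar D}e^{-tA}\mathbf 1_B<0\,.
\end{equation}
Let $x_0\in\partial B$ have outer normal $e_1$. By \eqref{davies}, the functions $(e^{-r^4tA}\mathbf 1_B)(x_0+rx)$ are uniformly bounded. As $r\to0$ they converge weakly-$*$ to the unique bounded solution of $\partial_tW+\beta\Delta^2W=0$ in $\R^2$ with initial value $\mathbf 1_{\{x_1<0\}}$. This solution is
$$
W=P(x_1t^{-1/4})\,,\qquad P(s):=\int_s^\infty k\,,\qquad\hat k(\xi)=e^{-\beta\xi^4}\,.
$$
If \eqref{gibbs} failed, we would have $W\ge0$. However, $k$ is even, so $P(0)=1/2$ and
$$
\int_0^\infty sP(s)\,\rd s=\frac14\int_\R s^2k(s)\,\rd s=0\,.
$$
Thus $P$ takes negative values, and \eqref{gibbs} holds.\qed

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{C}}\label{Sec5}
%%%%%%%%%%%%%%%%%%%%%%%

Let $D$ be a bounded Lipschitz domain in $\R^2$. By a theorem of Jerison and Kenig \cite[Theorem~0.5]{JK95}, there is $p_1>4$ such that $\Delta$ is an isomorphism from $W^1_{p,0}(D)$ onto $W_p^{-1}(D)$ for $2\le p<p_1$. Here $W^1_{p,0}(D)$ is the closure of $C_c^\infty(D)$ in $W_p^1(D)$. We set $q_D:=p_1/2$ and fix $q\in(2,q_D)$ and $\alpha\in(0,1-2/q)$.

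Let $A_q:=-\Delta$ with domain $\{v\in H_0^1(D):\Delta v\in L_q(D)\}$. The semigroup $e^{-sA_q}$ on $L_q(D)$ is analytic, compact, and exponentially decaying, and it obeys the maximum principle.

\begin{lem}\label{L7}
There is $\sigma\in(0,1)$ such that $X:=\dom(A_q^\sigma)$ embeds continuously in $W^1_{2q,0}(D)\cap C^{1,\alpha}_{loc}(D)$ and has the following property. For each $\kappa\in(0,1)$, the map $g:X\cap S(\kappa)\to L_q(D)$ is continuous, and $\|g(v)\|_q$ and $\|\partial_z\theta_v\|_{L_\infty(Z)}$ are bounded on bounded subsets of $X\cap S(\kappa)$.
\end{lem}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^2)$ equal one near $\bar D$, and let $G_0:=(2\pi)^{-1}\log|x|$. For $v\in\dom(A_q)$ put
$$
\mathcal Nv:=\varphi\,\big(G_0*(\mathbf 1_D\Delta v)\big)\,.
$$
Then $v-\mathcal Nv$ is harmonic in $D$, and $\|\mathcal Nv\|_{W_q^2(\R^2)}\le C\|\Delta v\|_q$.

Let $\Psi\in C^1(\bar D)$ and $\eta_r:=\min\{1,\operatorname{dist}(\cdot,\partial D)/r\}$. We write $\Psi=(1-\eta_r)\Psi+\eta_r\Psi$ and integrate by parts in the second term. Since $|\{\eta_r<1\}|\le Cr$, we get for bounded $r>0$
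$$
\Big|\int_D\Psi\,\Delta v\Big|\le C\big(r^{1/2}\|\Delta v\|_2+r^{-1/2}\|\nabla v\|_2\big)\|\Psi\|_{C^1(\bar D)}\,.
$$
Choose $r=\|\nabla v\|_2/\|\Delta v\|_2\le C$ and $\Psi=G_0*(\varphi\phi)$ with $|\phi|\le1$. It follows that
$$
\|\mathcal Nv\|_{L_1(\R^2)}\le C\|\Delta v\|_2^{1/2}\|\nabla v\|_2^{1/2}\le C\|\Delta v\|_q^{3/4}\|v\|_q^{1/4}\,.
$$
Interpolation between $W_q^2(\R^2)$ and $L_1(\R^2)$ now gives some $\sigma_0\in(0,1)$ with
$$
\|\mathcal Nv\|_{C^{1,\alpha}(\R^2)}\le C\|A_qv\|_q^{\sigma_0}\|v\|_q^{1-\sigma_0}\,.
$$
Fix $\sigma\in(\sigma_0,1)$. The formula $A_q^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty s^{\sigma-1}e^{-sA_q}\,\rd s$ shows that $\mathcal N$ extends to a bounded operator from $X$ to $C^{1,\alpha}(\R^2)$. Since $\Delta v=\Delta\mathcal Nv$ in $D$, the embeddings follow from the theorem of Jerison and Kenig and from interior estimates for harmonic functions. Lemma~\ref{L5} with $b=\mathcal Nv$ gives the asserted bounds.

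Let $v_n\to v$ in $X\cap S(\kappa)$. By Lemma~\ref{L1} and \eqref{maxwell}, $g(v_n)\to g(v)$ in the sense of distributions. By Lemma~\ref{L4}, the convergence is locally uniform. As $0\le g(v_n)\le H^2(1+|\nabla v_n|^2)$ and $(\nabla v_n)$ converges in $L_{2q}(D)$, the convergence also holds in $L_q(D)$.
\end{proof}

\emph{Existence.} In the time variable $s=\int_0^tm(u)$, the problem becomes
\begin{equation}\label{mild}
u(s)=e^{-sA_q}u^0+\int_0^se^{-(s-r)A_q}G(u(r))\,\rd r\,,\qquad G(v):=-\frac{\lambda g(v)}{m(v)}\,.
\end{equation}
Let $u^0\in X$ with $u^0>-1$. By Lemma~\ref{L7}, $G$ is continuous and bounded from a closed ball around $u^0$ in $X$ to $L_q(D)$. Consider the continuous functions on $[0,s_0]$ with values in this ball. For small $s_0$, the right-hand side of \eqref{mild} maps this set continuously into itself. The map is compact, because the integral term is bounded in $C^\gamma([0,s_0],\dom(A_q^{\sigma'}))$ for $\sigma<\sigma'<1$ and small $\gamma>0$. Schauder's theorem provides a fixed point. Since $u^0\in H_0^1(D)$ and $G(u)$ is bounded in $L_2(D)$, it belongs to $H^1((0,s_0),L_2(D))$. Returning to the variable $t$, we obtain a solution.

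Conversely, every solution satisfies \eqref{mild} and is therefore continuous with values in $X$. This gives the regularity stated in (i).

\medskip
\emph{Uniqueness.} Let $u_1$ and $u_2$ be solutions that agree up to a time $t_0\ge0$. By Lemma~\ref{L7}, there are $\kappa$ and $H$ such that $u_i(t)\in S(\kappa)$ and $|\partial_z\theta_{u_i(t)}|\le H$ for $t$ near $t_0$. Choose $h\in(0,\kappa/3)$ with $32\lambda H^2h\le\tau$, and $\bar v\in C_c^\infty(D)$ with $\|u_1(t_0)-\bar v\|_\infty<h$. Put
$$
\chi(x,z):=\chi_0\Big(\frac{z-\bar v(x)}h\Big)\,,
$$
where $\chi_0\in C_c^\infty((-2,2))$, $0\le\chi_0\le1$, and $\chi_0=1$ on $[-1,1]$.

For $t$ close to $t_0$, $\chi$ equals one on the graphs of $u_1(t)$ and $u_2(t)$, and $w:=u_2-u_1$ satisfies $|w\,\partial_z\chi|\le1/4$. By density and Lemma~\ref{L1}, inequality \eqref{up} applies to $(u_1,w)$ and to $(u_2,-w)$. Adding the two inequalities gives
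$$
-\int_D\big(g(u_2)-g(u_1)\big)w\le4H^2\|\nabla(w\chi)\|_Z^2\le32H^2h\|\nabla w\|_2^2+C\|w\|_2^2\,.
$$
By the choice of $h$ and the monotonicity of $v\mapsto-\|\nabla v\|_2^2\Delta v$, we get $\frac{\rd}{\rd t}\|w\|_2^2\le C\|w\|_2^2$. Hence $w=0$ slightly beyond $t_0$. This proves (i).

\medskip
\emph{Global existence.} Suppose that $T_m<\infty$, $u\ge-1+\kappa$, and $\|g(u)\|_q\le C$ on $[0,T_m)$. By \eqref{mild} and the estimate
\begin{equation}\label{decay}
\|e^{-sA_q}\|_{\mathcal L(L_q(D),X)}\le Cs^{-\sigma}e^{-cs}\,,
\end{equation}
$u$ is bounded in $X$. Thus $m(u)$ is bounded, and $s$ ranges over a bounded interval. By \eqref{mild}, $u$ has a limit in $X\cap S(\kappa)$ at the end of this interval. It can therefore be continued, which proves (ii).

Finally, let $u^0\ge-1+2\kappa$. Then $e^{-sA_q}u^0\ge-1+2\kappa$ for all $s\ge0$, and $e^{-sA_q}u^0$ is bounded in $X$. Choose $\delta>0$ such that $\|v\|_X\le\delta$ implies $\|v\|_\infty\le\kappa$. As long as $\|u(s)-e^{-sA_q}u^0\|_X\le\delta$, Lemma~\ref{L7}, \eqref{mild}, and \eqref{decay} bound this norm by $C\lambda$. For $C\lambda<\delta$ the bound thus persists on the whole interval of existence, and (iii) follows from (ii).\qed

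\begin{thebibliography}{99}

\bibitem{Ad92} V.~Adolfsson, \emph{$L^2$-integrability of second-order derivatives for Poisson's equation in nonsmooth domains}, Math. Scand. \textbf{70} (1992), 146--160.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{Br73} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{Da95} E.~B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. \textbf{132} (1995), 141--169.

\bibitem{ELW14} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{A parabolic free boundary problem modeling electrostatic MEMS}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 389--417.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

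\bibitem{JK95} D.~Jerison and C.~E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{LW14} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A free boundary problem modeling electrostatic MEMS: I. Linear bending effects}, Math. Ann. \textbf{360} (2014), 307--349.

\bibitem{LW16} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{On a three-dimensional free boundary problem modeling electrostatic MEMS}, Interfaces Free Bound. \textbf{18} (2016), 393--411; arXiv:1506.00397.

\bibitem{LW17} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Some singular equations modeling MEMS}, Bull. Amer. Math. Soc. \textbf{54} (2017), 437--479.

\bibitem{LW20} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Touchdown is the only finite time singularity in a three-dimensional MEMS model}, Ann. Math. Blaise Pascal \textbf{27} (2020); arXiv:1807.09017.

\bibitem{LWshape} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Shape derivative of the Dirichlet energy for a transmission problem}, Arch. Ration. Mech. Anal. \textbf{237} (2020); arXiv:1901.07257.

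\bibitem{Li85} G.~M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. \textbf{117} (1985), 329--352.

\bibitem{Nik} K.~Nik, \emph{On a free boundary model for three-dimensional MEMS with a hinged top plate II: Parabolic case}, arXiv:2103.06776.

\bibitem{Sa98} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\end{thebibliography}

\end{document}
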